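\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\def\ff{\mathfrak f}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fn{\mathfrak n}
\def\fa{\mathfrak a}
\def\fz{\mathfrak z}
\def\EE{\tilde{\mathfrak E}}
\def\cA{\mathcal A}
\def\Sym{{\rm Sym}}
\def\tr{{\rm tr}\,}
\def\ww{\wedge}

\begin{document}

\title[Hidden Lie superalgebras]{Lie Superalgebras Hidden in the Potentials of Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Auria and Fr\'e wrote the three-form of eleven-dimensional supergravity as a
polynomial in the one-forms of a Lie superalgebra, an extension of the
M-algebra by a spinor of central charges. The corresponding problem for the
dual six-form has remained open. We prove that it has no solution on their
algebras, nor on any member of the one-parameter family which contains them.
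It does have a solution, with the expected leading term and with no new
bosonic field, once more fermionic central charges are admitted. This is a
case of a general theorem: in any dimension, all the potentials of a free
differential algebra whose structure equations are bilinear in the gravitino
are composite on a single three-step nilpotent Lie superalgebra.
\end{abstract}

\maketitle

\section{Introduction}

The fields of an ordinary gauge theory are one-forms with values in a Lie
algebra. Supergravity in higher dimensions also contains potentials which are
forms of higher degree. Its vacuum structure equations therefore define a
free differential algebra, or dually an sh-Lie algebra \cite{DF,CD}. It is
natural to ask whether the higher potentials are {\em composite}, that is,
whether they can be written as polynomials in the one-forms of a larger,
`hidden', Lie superalgebra.

D'Auria and Fr\'e \cite{DF} did this in 1982 for the three-form $A$ of
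eleven-dimensional supergravity. They used the M-algebra, with its 32
supercharges and 528 commuting bosonic charges, extended by a spinor of
fermionic central charges. Bandos, de Azc\'arraga, Izquierdo, Pic\'on and
Varela \cite{BAIPV} showed that the two solutions of \cite{DF} belong to a
family of solutions on superalgebras $\EE(s)$, $s\neq0$.

The free differential algebra of the theory also contains a six-form $B$, to
which the five-brane couples. In the concluding section of \cite{BAIPV} it is
suggested that $B$ should be composite as well, with leading term
$t_{a_1\dots a_5}e^{a_1}\cdots e^{a_5}$, where $e^a$ is the vielbein and
$t^{a_1\dots a_5}$ is the gauge field of the five-brane charge. Andrianopoli,
D'Auria and Ravera assume such a decomposition in their discussion of gauge
invariance \cite[Section 3.1]{ADR1} and list the treatment of the six-form as
an open problem in \cite{ADR2}. They also assert in \cite{ADR1} that every
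supersymmetric free differential algebra has a hidden superalgebra with extra
nilpotent fermionic generators. The evidence given there consists of
computations in individual models.

Composite potentials are known on algebras of a different kind. Following
Green \cite{Green}, Bergshoeff and Sezgin \cite{BS} trivialized brane cocycles
by towers of extensions whose height grows with the degree of the form; see
also \cite{CAIP}. In particular, Sezgin \cite{Sezgin} wrote down a composite
six-form. If the supercharges are given weight one, his algebra has generators
in all weights up to seven. It has many further bosonic generators, and its
translations do not commute. The algebras of D'Auria and Fr\'e stop at weight
three.

Our purpose is to settle the six-form problem and to show that weight three is
enough for forms of every degree. We prove that $B$ is composite on {\em none}
of the algebras $\EE(s)$. It is composite, with the leading term proposed in
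\cite{BAIPV}, on the free three-step nilpotent Lie superalgebra generated by
the supercharges, which is again a purely fermionic central extension of the
M-algebra. The same construction proves the assertion of \cite{ADR1} for every
free differential algebra whose structure equations are bilinear in the
gravitino. The idea of viewing extended supersymmetry algebras as quotients of
a free Lie superalgebra is due to Gomis, Kleinschmidt and Palmkvist
\cite{GKP}. We do not treat algebras with a cosmological term, and we do not
determine the least number of fermionic central charges which $B$ requires.

Section 2 fixes the definitions. Section 3 contains the vanishing theorem on
which the existence results rest, and the general existence theorem is proved
in Section 4. In Section 5 we specialize to eleven dimensions and recover the
gauge transformations of $B$ from ordinary ones with field dependent
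parameters. Section 6 proves that $B$ is not composite on $\EE(s)$, except for
one value of $s$, which needs the separate argument of Section 7.

\section{The framework}

We work over $k=\mathbb R$ or $\mathbb C$. A form has a degree and a parity,
and two forms of degrees $p,q$ and parities $a,b$ commute up to the sign
$(-1)^{pq+ab}$. Thus the components $\psi^\alpha$ of the gravitino commute
with each other. We write $C(\fg)$ for the Chevalley-Eilenberg algebra of a
finite-dimensional Lie superalgebra $\fg$, the algebra of polynomials in its
Maurer-Cartan forms, and $H^*(\fg)$ for its cohomology.

Let $\fh$ be a Lie algebra, typically the Lorentz algebra together with
R-symmetries. All $\fh$-modules of generators are taken to be
finite-dimensional and completely reducible. Their tensor products are then
completely reducible as well.

\begin{definition}
A free differential algebra $\cA$ is of {\em Poincar\'e type} if it is freely
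generated by an $\fh$-module $S^*$ of closed fermionic one-forms $\psi^\alpha$
and by $\fh$-modules $V^p$ of bosonic $p$-forms, $p\geq1$, if $d$ commutes with
$\fh$, and if the differential of each bosonic generator is homogeneous of
degree two in $\psi$.
\end{definition}

Give $\psi$ {\em weight} 1 and $V^p$ weight $2p$. The last condition says
exactly that $d$ preserves weight. This is the usual scaling symmetry
$\psi\mapsto\lambda\psi$, $A_p\mapsto\lambda^{2p}A_p$ of ungauged supergravity.
The one-forms of $\cA$ generate $C(\fn)$, where $\fn=S\oplus(V^1)^*$ is the
supertranslation algebra, including whatever central charges the vector fields
gauge.

\begin{definition}
A {\em hidden superalgebra} for $\cA$ is a finite-dimensional Lie superalgebra
$\fg$, on which $\fh$ acts by derivations, together with an $\fh$-equivariant
morphism of differential algebras $\rho:\cA\to C(\fg)$ which is injective on
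one-forms.
\end{definition}

So $\fg$ is an extension of $\fn$, and $\rho$ expresses each potential in terms
of the one-forms of $\fg$. We omit the spin connection throughout. By
equivariance it can be restored by passing to $\fh\ltimes\fg$ and replacing $d$
by the covariant derivative.

\section{A vanishing result}

Let $S$ be an odd vector space of weight 1 and $E$ an even vector space of
weight 2, both finite-dimensional. Let $\ff=\ff(S,E)$ be the free Lie
superalgebra on $S\oplus E$ modulo its elements of weight at least 4. Its
components are
$$\ff_1=S,\qquad \ff_2=\Sym^2S\oplus E,\qquad
\ff_3=(\ff_2\otimes S)/\Sym^3S,$$
where $\Sym$ is the ordinary symmetric power and the last quotient expresses
the Jacobi identity $[[Q,Q],Q]=0$. The bosonic part $\ff_2$ is abelian, and
$\ff_3$ is fermionic and central. We denote the one-forms dual to
$\ff_1,\ff_2,\ff_3$ by $\psi,t,\eta$ and give them weights $1,2,3$. The
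identification of $[S,S]$ with $\Sym^2S$ is normalized so that
$dt^{\alpha\beta}=\psi^\alpha\psi^\beta$.

\begin{theorem}\label{vanish}
A closed $n$-form of weight $w$ in $C(\ff)$ is exact if $n$ is even and $w<2n$,
or if $n$ is odd and $w<2n-1$.
\end{theorem}

\noindent{\bf Remark:} The proof uses Gruenberg's resolution \cite{Gru}. The
same degree bound is familiar for associative algebras with homogeneous
relations \cite{Berger}.

\begin{proof}
Let $T$ be the tensor algebra on $S\oplus E$ and $T_+$ its augmentation ideal.
The enveloping algebra of $\ff$ is $T/I$, where $I$ is a homogeneous ideal lying
in weights $\geq4$. The space $H^n(\ff)$ is the graded dual of
${\rm Tor}^{T/I}_n(k,k)$. Define left ideals of $T$ by
$$L_0=T,\qquad L_1=T_+,\qquad L_{n+2}=IL_n .$$
They form a decreasing sequence. Homogeneous left ideals of a tensor algebra
are free modules, so $P_n=L_n/L_{n+2}$ is free over $T/I$. The inclusions induce
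maps $P_n\to P_{n-1}$. The kernel of this map is $L_{n+1}/L_{n+2}$, which is the
image of $P_{n+1}$, and the cokernel of $P_1\to P_0$ is $k$. Hence $P_*$ is a
free resolution of $k$, and ${\rm Tor}_n$ is a subquotient of $P_n$. Finally,
$L_{2m}=I^m$ lies in weights $\geq4m$, and $L_{2m+1}=I^mT_+$ lies in weights
$\geq 4m+1$.
\end{proof}

The {\em bosonic part} of a form is obtained by setting $\psi=\eta=0$.

\begin{lemma}\label{even}
Let $E=0$. Every form of even degree $p$ in the $t^{\alpha\beta}$ is the
bosonic part of a closed $p$-form of weight $2p$.
\end{lemma}

\begin{proof}
The two-form $t^{\alpha\beta}\psi^\gamma-t^{\alpha\gamma}\psi^\beta$ is closed
and has weight 3. By Theorem \ref{vanish} it equals $d\eta^{\alpha\beta\gamma}$
for some $\eta^{\alpha\beta\gamma}\in\ff_3^*$. Then
$$d(\eta^{\alpha\beta\gamma}\psi^\delta+\eta^{\gamma\alpha\delta}\psi^\beta)
=t^{\alpha\beta}\psi^\gamma\psi^\delta-t^{\gamma\delta}\psi^\alpha\psi^\beta
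=-d(t^{\alpha\beta}t^{\gamma\delta}).$$
This proves the lemma for $p=2$. For larger $p$, take sums of products.
\end{proof}

\section{Every potential is composite}

Let $\cA$ be of Poincar\'e type. Choose an $\fh$-invariant complement $E$ to
$[S,S]$ in the even part of $\fn$.

\begin{theorem}\label{main}
The Lie superalgebra $\ff(S,E)$ is a hidden superalgebra for $\cA$, and $\rho$
can be chosen to preserve weight. Moreover, any equivariant weight preserving
solution of the structure equations for the generators of degree less than $p$,
where $p\geq2$, extends to all of $\cA$.
\end{theorem}

\begin{proof}
The inclusion of $S\oplus E$ in $\fn$ extends to a surjection $\ff\to\fn$. Its
dual defines $\rho$ on one-forms. By complete reducibility, there is an
equivariant weight preserving linear map $\kappa$ on the exact forms of $C(\ff)$
such that $d\kappa$ is the identity.

Suppose that $\rho$ is defined on the generators of degree less than $p$, and
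let $x\in V^p$. Since $dx$ has degree $p+1$ and contains two factors $\psi$, it
involves only generators of degree less than $p$. So $\rho(dx)$ is defined, and
it is closed because $d^2x=0$. It has degree $n=p+1$ and weight $2p=2n-2$.
By Theorem \ref{vanish} it is exact. Put $\rho(x)=\kappa\rho(dx)$ and continue
by induction.
\end{proof}

The algebra $\ff$ depends only on the one-forms of the theory. Consider, for
example, the type II theories. Their structure equations have the form
$$de^a=\bar\psi\Gamma^a\psi,\qquad dB_2=\nu,\qquad
dC_p=\nu_{p+1}+\nu\, C_{p-2},$$
where $\nu$ and $\nu_{p+1}$ are polynomials in $e$ and $\psi$ which are
quadratic in $\psi$, and the last term is absent for $p\leq2$
\cite{CAIP,FSS}. Here $\dim S=32$ and $E=0$. The same is true in eleven
dimensions. In these cases $\dim\ff_3=528\cdot32-\binom{34}{3}=10912$.

\begin{corollary}
The free differential algebras of eleven-dimensional, type IIA and type IIB
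supergravity, with all their Ramond-Ramond potentials, have one and the same
hidden superalgebra. It is an extension of the M-algebra by $10912$ fermionic
central charges.
\end{corollary}

\section{The eleven-dimensional case}

From now on $V$ is eleven-dimensional Minkowski space, $\fh=\mathfrak{so}(V)$,
and $S$ is the 32-dimensional spinor module. Charge conjugation is an invariant
symplectic form on $S$, and
\begin{equation}\label{dec}
\Sym^2S=\mathfrak{sp}(S)=V\oplus\Lambda^2V\oplus\Lambda^5V .
\end{equation}
The corresponding components of $t^{\alpha\beta}$ are $e^a$, $t^{ab}$ and
$t^{a_1\dots a_5}$. For $X\in\Sym^2S$ and $j=2,5$, let $\omega_j(X)$ be the
$j$-form $X^{\alpha\beta}(\Gamma_{a_1\dots a_j})_{\alpha\beta}\,
e^{a_1}\cdots e^{a_j}$, multiplied by the nonzero constant for which the
structure equations \cite{DF,ADR1} read
\begin{equation}\label{fda}
dA=\omega_2(\psi\psi),\qquad dB=\omega_5(\psi\psi)+15\,A\,\omega_2(\psi\psi).
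\end{equation}
The values of the constants will play no role, provided that they are not zero.

The superalgebra $\EE(s)$ of \cite{BAIPV} is $S\oplus\Sym^2S\oplus S'$, where
$S'$ is a central copy of $S$. It extends the M-algebra $S\oplus\Sym^2S$ by
$$[X,Q]=L(X)Q\in S',\qquad X\in\Sym^2S,\quad Q\in S .$$
Here $L\neq0$ acts on the three summands of (\ref{dec}) by scalars. In the
notation of \cite{BAIPV} these are fixed nonzero multiples of
$\delta,\gamma_1,\gamma_2$, and the Jacobi identity is
$\delta+10\gamma_1-720\gamma_2=0$. The parameter is
$s=\delta/2\gamma_1-1$, which may be infinite. The algebras of D'Auria and
Fr\'e are $\EE(3/2)$ and $\EE(-1)$. The scalar on $\Lambda^5V$ vanishes exactly
when $s=-6$.

For each $s\neq0$ there is a Lorentz invariant three-form of weight 6 on
$\EE(s)$ which solves the first equation of (\ref{fda})
\cite[(28) and (30)]{BAIPV}. For $s=-6$ it does not contain $t^{a_1\dots a_5}$
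\cite[(37)]{BAIPV}. Each $\EE(s)$ is a quotient of $\ff=\ff(S,0)$, so all these
three-forms may be regarded as forms on $\ff$.

\begin{theorem}\label{six}
Let $A\in C(\ff)$ be any Lorentz invariant three-form of weight $6$ with
$dA=\omega_2(\psi\psi)$. Then the second equation of {\rm(\ref{fda})} has a
Lorentz invariant solution
$$B=t_{a_1\dots a_5}\,e^{a_1}\cdots e^{a_5}+B_1+B_2+B_3\in C(\ff),$$
where $B_j$ has degree $j$ in $\psi$ and degree $j$ in $\eta$.
\end{theorem}

\begin{proof}
Theorem \ref{main} gives an invariant solution of weight 12. A monomial of
degree 6 and weight 12 has as many factors $\psi$ as factors $\eta$. By Lemma
\ref{even} and complete reducibility, every invariant six-form in the $t$'s is
the bosonic part of a closed invariant form of weight 12. Adding such a closed
form, we may prescribe the bosonic part of $B$.
\end{proof}

Now let the one-forms of $\ff$ be fields on spacetime. We assume that the
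vielbein is invertible and that the components of $\psi$ and $\eta$
anticommute. Take for $A$ the three-form with $s=-6$, and $B$ as in Theorem
\ref{six}. The following statement supplies, on $\ff$, the decomposition and the
gauge transformations assumed in \cite[Section 3.1]{ADR1}. For the three-form,
see \cite{BAPV}.

\begin{corollary}
By a choice of $t^{a_1\dots a_5}$, the composite $B$ can be made equal to any
six-form, without changing $A$ or the other one-forms. For any five-form
$\Lambda$ there is a $\Lambda^5V$-valued parameter $\epsilon$, depending
algebraically on $\Lambda$ and the fields, with $\iota_\epsilon B=\Lambda$. On
solutions of the Maurer-Cartan equations, the gauge transformation with this
parameter gives $\delta A=0$ and $\delta B=d\Lambda$.
\end{corollary}

\begin{proof}
Modulo the fermionic fields, $B$ is linear in $t^{a_1\dots a_5}$ and
$\iota_\epsilon B=\epsilon_{a_1\dots a_5}e^{a_1}\cdots e^{a_5}$. Both linear
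maps are surjective. The components of the fermionic fields generate a
nilpotent ideal, so both equations are solved by finitely many steps of
successive approximation. On solutions of the Maurer-Cartan equations, a
composite form varies by $d\iota_\epsilon+\iota_\epsilon d$. Since $\epsilon$
annihilates $e$, $\psi$ and $A$, the last claim follows from (\ref{fda}).
\end{proof}

\section{The six-form is not composite on the D'Auria-Fr\'e algebras}

\begin{theorem}\label{nogo}
For no value of $s$ do the equations {\rm(\ref{fda})} have a Lorentz invariant
solution $A,B\in C(\EE(s))$. If $s\neq-6$, they have no solution in $C(\EE(s))$
at all.
\end{theorem}

We may complexify. Suppose that $A,B$ is a solution, and let $A_0,B_0$ be the
bosonic parts, which are alternating forms on $\Sym^2S$. For a subspace
$U\subset S$ put
$$\fa(U)=\{X\in\Sym^2S\mid L(X)U=0\}.$$

\begin{lemma}\label{basic}
For $X\in\Sym^2U$, the following identities hold on $\fa(U)$:
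\begin{equation}\label{star}
\iota_XA_0=\omega_2(X),\qquad
\iota_XB_0=\omega_5(X)+15\,A_0\ww\omega_2(X).
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may take $X=Q^2$ and $U=\mathbb CQ$. The Jacobi identity gives
$Q^2\in\fa(U)$, so $U\oplus\fa(U)$ is a subalgebra. On it the forms dual to $S'$
vanish, $\psi=Q\chi$ for a single one-form $\chi$, and $d$ acts on bosonic forms
as $\chi^2\iota_X$. Restrict (\ref{fda}) to this subalgebra and compare the
coefficients of $\chi^2$.
\end{proof}

\noindent{\bf Remark:} The first identity also shows that three steps cannot be
lowered to two in Theorem \ref{main}. A two-step nilpotent hidden superalgebra
would receive a morphism from the M-algebra, obtained by lifting the
supercharges. There the identity would hold on all of $\Sym^2S$. For
$X\in\Lambda^2V$ and $P,P'\in V$ it would give
$\omega_2(X)(P,P')=-\omega_2(P)(X,P')=0$, which is false.

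\begin{lemma}\label{rank}
A nonzero element of $V\oplus\Lambda^2V\subset\mathfrak{sp}(S)$ has rank at
least $8$. If $\dim U\leq2$, then every element of $\mathfrak{sp}(S)$ agrees on
$U$ with an element of $\Lambda^5V$.
\end{lemma}

\begin{proof}
The elements of $V\oplus\Lambda^2V$ of rank less than 8 form a closed
${\rm Spin}(V)$-invariant cone. If it were nonzero, Borel's fixed point theorem
would give a highest weight vector in it. Such a vector is $\Gamma(n)$ or
$\Gamma(n)\Gamma(n')$, with $n,n'$ spanning an isotropic plane. These have ranks
16 and 8.

The elements of $\mathfrak{sp}(S)$ which vanish on $U$ form $\Sym^2(U^\perp)$.
For the trace form, its orthogonal complement is the product $U\cdot S$, whose
elements have rank at most 4. The orthogonal complement of $\Lambda^5V$ is
$V\oplus\Lambda^2V$. The two complements meet in zero, so
$\Lambda^5V+\Sym^2(U^\perp)=\mathfrak{sp}(S)$.
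\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo} for $s\neq-6$]
Choose an element of $\mathfrak{so}(V)$ with eigenspaces $V_1,V_0,V_{-1}$ of
dimensions $4,3,4$. Its eigenvalues on $S$ are $-2,\dots,2$. Let $S_j$ be the
eigenspaces. An element $X\in\Sym^2S_1$ has eigenvalue 2. Hence its component in
$V$ is zero, and $L(X)S_1\subset S_3=0$.

For independent $n,n'\in V_{-1}$, the map $\Gamma(n)\Gamma(n'):S_1\to S_{-1}$ is
not zero, and $S_{-1}$ is dual to $S_1$. So the forms $\omega_2(Q^2)$ with
$Q\in S_1$ span a nonzero subspace of $\Lambda^2V_{-1}^*$. This subspace is
invariant under $\mathfrak{sl}(V_{-1})$, so it is the whole space. We can
therefore choose $Q_1,Q_2\in S_1$ such that, with $X_i=Q_i^2$,
$$\omega_2(X_1)\ww\omega_2(X_2)\neq0\quad\mbox{on }V_{-1}.$$

Let $U$ be spanned by $Q_1,Q_2$. Then $X_1,X_2\in\fa(U)$. Since $L$ is
invertible on $\Lambda^5V$, Lemma \ref{rank} provides
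$x_1,\dots,x_4\in\fa(U)$ whose components in $V$ form a basis of $V_{-1}$. As
$\iota_{X_2}e^a=0$, the two identities (\ref{star}) give
\begin{align*}
B_0(X_1,X_2,x_1,\dots,x_4)
&=15\,\bigl(\iota_{X_2}A_0\ww\omega_2(X_1)\bigr)(x_1,\dots,x_4)\\
&=15\,\bigl(\omega_2(X_2)\ww\omega_2(X_1)\bigr)(x_1,\dots,x_4)\neq0 .
\end{align*}
The same formula holds with $X_1$ and $X_2$ exchanged. The exchange reverses the
sign of the left side and preserves the right side, a contradiction.
\end{proof}

\section{The case of a central five-brane charge}

Let $s=-6$, so that $L$ vanishes on $\Lambda^5V$, and let $A,B$ be Lorentz
invariant. We show that the part of $B_0$ which is linear in the five-brane
field vanishes, and that this contradicts (\ref{star}).

It is convenient to work in twelve dimensions. Let $W=V\oplus\mathbb Cv$, with
$v$ orthogonal to $V$ and $\langle v,v\rangle=1$. A bivector $x\ww x'$ acts on
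$W$ by $w\mapsto\langle x',w\rangle x-\langle x,w\rangle x'$. Choose a basis
$n_1,\dots,n_5,\bar n_1,\dots,\bar n_5,u$ of $V$ whose only nonzero products are
$\langle n_i,\bar n_i\rangle=1$ and $\langle u,u\rangle=-1$. Put
$$n_6=v+u,\qquad \bar n_6=\tfrac12(v-u),\qquad J_i=n_i\ww\bar n_i,\qquad
J=J_1+\dots+J_6,$$
so that $J_6=u\ww v$. We regard $S$ as the half-spinor module of
$\mathfrak{so}(W)$ with weight vectors $Q_\sigma$ of weights $\sigma/2$, where
$\sigma\in\{\pm1\}^6$ and $\prod\sigma_i=1$. Then
$$\Sym^2S=\Lambda^2W\oplus\fz ,$$
where $\fz$ is the irreducible half of $\Lambda^6W$ containing
$n_1\ww\cdots\ww n_6$. It is the summand $\Lambda^5V$ of (\ref{dec}). Let $m(X)$
and $z(X)$ be the two components of $X$.

Write $Q_\pm$ for the weight vectors with all $\sigma_i=\pm1$. They are
annihilated by $\mathfrak{sl}_6$, and $X_+=Q_+Q_-$ is invariant under
$\mathfrak{gl}_6$. So $m(X_+)$ and $z(X_+)$ are multiples of $J$ and $J^3$. The
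first is nonzero because $Q_+$ pairs nontrivially with $JQ_-=-3Q_-$. The second
is nonzero by Lemma \ref{rank}. We scale $X_+$ and the inclusion
$\fz\subset\Lambda^6W$ so that they are $J$ and $J^3/6$. Applying the Weyl group,
we obtain multiples $X_\sigma$ of $Q_\sigma Q_{-\sigma}$ with
\begin{equation}\label{Xs}
m(X_\sigma)=\sum_i\sigma_iJ_i,\qquad
z(X_\sigma)=\sum_{i<j<l}\sigma_i\sigma_j\sigma_l\,J_iJ_jJ_l .
\end{equation}

After rescaling $S'$, the map $L$ is the identity on $\Lambda^2V$ and a scalar
$\ell$ on $V\ww v$. For $Q=Q_++Q_-$ we have
$L(Q^2)=2(J_1+\dots+J_5+\ell J_6)$, so the Jacobi identity $L(Q^2)Q=0$ gives
$\ell=-5$.

From here on we use $(L,z)$ to identify $\Sym^2S$ with
$\mathfrak{so}(W)\oplus\fz$. Then $\fa(U)={\rm ann}(U)\oplus\fz$, where
${\rm ann}(U)$ is the annihilator of $U$ in $\mathfrak{so}(W)$. The tautological
one-form on $\mathfrak{so}(W)$ is
$$y=Y+e\ww v ,$$
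where $Y$ takes values in $\Lambda^2V$ and $e$ is the vielbein, up to a nonzero
factor which we absorb into $\omega_2$ and $\omega_5$.

In wedge products of $\Lambda^*W$-valued forms, coefficients commute with basis
vectors. Thus vector-valued one-forms commute with one another, while
$Y\ww Y=0$. We write $Y^j$ for matrix powers and $Ye$ for the action of $Y$ on
$e$. Put
$$K=2Y^2,\qquad M=Y\ww(Ye).$$
Products and powers of $e$, $K$, $M$ are wedge products.

\begin{lemma}\label{inv}
On $\mathfrak{so}(W)$, the form $B_0$ is a multiple of
$(\tr Y^3)\langle e,Ye\rangle$. For $Z\in\fz$ we have, on $\mathfrak{so}(W)$,
$\iota_ZA_0=0$ and $\iota_ZB_0=\langle Z,\Xi\rangle$, where
\begin{multline*}
\Xi=(c_1e^5+c_2e^3K+c_3eK^2+c_4Me^2+c_5MK)\ww v\\
+Y\ww(c_6e^4+c_7e^2K+c_8K^2)
\end{multline*}
for some constants $c_1,\dots,c_8$.
\end{lemma}

\begin{proof}
An $SO(V)$-covariant with values in $\Lambda^5V$ is the sum of an
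$O(V)$-covariant with values in $\Lambda^5V$ and the Hodge dual of one with
values in $\Lambda^6V$. Both $\Lambda^5V\ww v$ and $\Lambda^6V$ pair
nondegenerately with $\fz$. By the first fundamental theorem for $O(V)$
\cite{Weyl}, covariants are obtained by contracting indices. They are therefore
sums of products of the scalars $\tr Y^j$ and $\langle e,Y^je\rangle$, the
vectors $Y^je$, and the skew parts of the $Y^j$.

The transpose of $Y^j$ is $(-1)^{j(j+1)/2}Y^j$. Also $\tr Y^j=0$ for even $j>0$,
and $\langle e,Y^je\rangle=0$ when $Y^j$ is symmetric. So the nonzero scalar
factors of degree at most 6 are $\tr Y^3$, $\langle e,Ye\rangle$ and
$\langle e,Y^2e\rangle$. This gives the first claim.

For the others, compare tensor rank with form degree. Rank minus degree is 1
for $Y$, which occurs at most once. It is 0 for $e$ and $K$, it is $-1$ for
$Ye$, and it is at most $-2$ for every other nonzero factor. Hence there is no
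product of degree 2 and rank 5 or 6, and those of degree 5 and rank 5 or 6 are
the eight listed.
\end{proof}

Evaluate the second identity (\ref{star}) on $Z\in\fz$ and four elements of
${\rm ann}(U)$. The right side vanishes by Lemma \ref{inv}. If $z(X)$ is a
multiple of $Z$, it contributes nothing to the left side. Consequently
\begin{equation}\label{dagger}
\langle Z,\iota_{L(X)}\Xi\rangle=0\ \mbox{ on }{\rm ann}(U),\quad
\mbox{if }X\in\Sym^2U\mbox{ and }z(X)\in\mathbb CZ .
\end{equation}

We need the restriction of $\Xi$ to $\mathfrak{gl}_6$. There
$$y=T+a\ww(v-u)+b\ww(v+u)+hJ_6 ,$$
where $T=T^i_j\,n_i\ww\bar n_j$ is a $5\times5$ matrix of one-forms, $a=a^in_i$
is a column, $b=b_j\bar n_j$ is a row, and $h$ is a single one-form. Put
$\tau=\tr T$ and $I_j=bT^ja$, with matrix powers of $T$. For a multivector $\xi$,
let $\varphi(\xi)$ be the sum of the coefficients in $\xi$ of the products of
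distinct $J_i$. Let
$$F=\varphi(\Xi)=-\langle J^3/6,\Xi\rangle .$$

\begin{lemma}\label{table}
On $\mathfrak{gl}_6$, the coefficient of each $c_i$ in $F$ is the following
combination of invariant forms.
$$\begin{array}{c|rrrrrrrr}
 &hI_0^2&\tau I_0^2&I_0I_1&hI_2&\tau I_2&I_3&I_0\tr T^3&\tr T^5\\ \hline
c_1&60&0&0&0&0&0&0&0\\
c_2&-12&0&-24&12&0&0&0&0\\
c_3&12&0&16&-8&0&-16&0&0\\
c_4&-4&4&0&4&0&0&0&0\\
c_5&12&-4&8&-8&4&-8&4&0\\
c_6&0&12&24&0&0&0&0&0\\
c_7&0&-4&-8&0&4&8&4&0\\
c_8&0&12&24&0&-8&-16&-8&8
\end{array}$$
\end{lemma}

\begin{proof}
Put $f=a+b$ and $g=b-a$. The action $Tb$ of the bivector $T$ on $b$ is the row
$bT$. We have
\begin{gather*}
e=f+hu,\qquad Y=T+g\ww u,\qquad K=g^2+2T^2+2(Tg)\ww u,\\
Ye=Tf-gh-2I_0u,\\
M=T\ww(Tf-gh)+(g^2h-2I_0T-g\ww Tf)\ww u .
\end{gather*}
Only terms with equally many factors $a$ and $b$ contribute to $\varphi$. Let $p$
be the bivector $a\ww b$, whose matrix is $ab$. Put $q=pT+Tp$ and $r=Tp-pT$,
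using matrix products. Then $a\ww Tb=pT$, $b\ww Ta=-Tp$ and $Ta\ww Tb=TpT$. The
contributing parts of the coefficients of $u$ in the first five covariants are
\begin{align*}
e^5:\quad&30h\,p\ww p,\\
e^3K:\quad&h(-6p\ww p+12p\ww T^2)+6p\ww q,\\
eK^2:\quad&h(6p\ww p-8p\ww T^2+4T^2\ww T^2)-4p\ww q+8q\ww T^2,\\
Me^2:\quad&h(-2p\ww p+2T\ww r)-4I_0T\ww p+p\ww q,\\
MK:\quad&h(6p\ww p-4p\ww T^2-2T\ww r)+4I_0T\ww(p-T^2)\\
&\qquad-3p\ww q+2q\ww T^2+4T\ww TpT .
\end{align*}
The last three covariants contribute the wedge products of $T$ with
$$6p\ww p,\qquad -2p\ww p+4p\ww T^2,\qquad 6p\ww p-8p\ww T^2+4T^2\ww T^2 .$$
Now $\varphi(N\ww N')=\tr N\,\tr N'-\tr NN'$, and for three factors $\varphi$ is
the analogous signed sum over six permutations. Since
$\tr pT^j=(-1)^{j+1}I_j$ and the matrix square of $p$ is $I_0p$, we find
\begin{align*}
\varphi(p\ww p)&=2I_0^2,&\varphi(p\ww T^2)&=I_2,\\
\varphi(p\ww q)&=-4I_0I_1,&\varphi(q\ww T^2)&=-2I_3,\\
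\varphi(T\ww p)&=-\tau I_0-I_1,&\varphi(T\ww T^2)&=-\tr T^3,\\
\varphi(T\ww r)&=2I_2,&\varphi(T\ww TpT)&=\tau I_2-I_3,\\
\varphi(T^2\ww T^2)&=0,&\varphi(T\ww p\ww p)&=2\tau I_0^2+4I_0I_1,\\
\varphi(T\ww T^2\ww T^2)&=2\tr T^5,&
\varphi(T\ww p\ww T^2)&=\tau I_2+2I_3+I_0\tr T^3 .
\end{align*}
Substitution gives the table.
\end{proof}

\noindent{\bf Remark:} As a check, the constants $(1,-2,1,-4,4,1,-2,1)$ give
$\Xi=4\,y\ww y^2\ww y^2$. The table then returns eight times the trace of the
fifth power of the $6\times6$ matrix $y$, as it should.

\begin{proof}[Proof of Theorem \ref{nogo} for $s=-6$]
Write $[\,\cdot\,]$ for the coefficient in $F$ of one of the eight column
headings of Lemma \ref{table}.

First apply (\ref{star}) to $X_+$, with $U$ spanned by $Q_\pm$, and restrict to
the subspace $h=\tau=0$ of $\mathfrak{sl}_6$. There $\omega_5(X_+)$ vanishes,
being a $\mathfrak{gl}_5$-invariant of odd degree in $a,b$. Every
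$\mathfrak{gl}_5$-invariant two-form on this subspace is a multiple of $I_0$.
This applies to $\omega_2(X_+)$ and to the contractions of $\tr Y^3$ and
$\langle e,Ye\rangle$ with $L(X_+)$. By Lemma \ref{inv}, $F$ is therefore
divisible by $I_0$ on this subspace. Evaluate $F$ on the two sets of matrix units
$$E_{12},E_{23},E_{34},E_{45},E_{51}\qquad\mbox{and}\qquad
E_{61},E_{12},E_{23},E_{34},E_{46}.$$
The form $I_0$ vanishes on the span of either set. Of the column headings, only
$\tr T^5$ is nonzero on the first and only $I_3$ on the second. Thus
\begin{equation}\label{one}
[\tr T^5]=[I_3]=0 .
\end{equation}

Next let $\sigma$ range over the four weights with
$\sigma_1=\sigma_2=\sigma_6=1$, and let $U$ be spanned by the $Q_{\pm\sigma}$. It
is annihilated by the subalgebra $\mathfrak{sl}_3$ with indices $1,2,6$. For
$X'=\frac14\sum X_\sigma$ and $X''=\frac14\sum\sigma_3X_\sigma$, formula
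(\ref{Xs}) gives
\begin{align*}
L(X')&=J_1+J_2-5J_6,\qquad z(X')=J_1J_2J_6+J_3J_4J_5,\\
L(X'')&=J_3,\qquad z(X'')=J_3(J_1J_2+J_1J_6+J_2J_6)+J_4J_5(J_1+J_2+J_6).
\end{align*}
On $\mathfrak{sl}_3$, the values of $\iota_{L(X')}\Xi$ involve only basis vectors
with indices $1,2,6$. Those of $\iota_{L(X'')}\Xi$ involve only the indices
$1,2,3,6$. They change sign under the reflection exchanging $n_3$ and $\bar n_3$,
and so have no term $J_1J_2J_6$. In both cases, then, pairing with $z(X)$ is the
same as pairing with $J^3/6$. By (\ref{dagger}),
$$\iota_{J_3}F=\iota_{J_1+J_2-5J_6}F=0\quad\mbox{on }\mathfrak{sl}_3 .$$
On $\mathfrak{sl}_3$, the first contraction sends $\tau$ to 1. The second sends
$h,\tau,I_1,I_3$ to $-5,2,-I_0,-I_2$. Each annihilates all the other factors in
the column headings. Since $I_0^2$ and $I_2$ are linearly independent on
$\mathfrak{sl}_3$, we obtain, using (\ref{one}),
\begin{equation}\label{two}
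[\tau I_0^2]=[\tau I_2]=[hI_2]=0,\qquad 5[hI_0^2]+[I_0I_1]=0 .
\end{equation}
By Lemma \ref{table}, the equations (\ref{one}) and (\ref{two}) say that
\begin{equation}\label{three}
c_1=c_8=0,\qquad c_3=c_7=-c_5,\qquad c_4=-3c_2,\qquad c_6=c_2 .
\end{equation}

Now let $w=\pm u$, and let $U$ be the kernel of Clifford multiplication by the
null vector $v+w$. The element $X$ with $m(X)=\bar n_5\ww(v+w)$ and $z(X)=0$ has
its image in $U$, so it lies in $\Sym^2U$. We have $L(X)=\bar n_5\ww(w-5v)$, and
${\rm ann}(U)$ contains $b\ww(v+w)$ for all $b$ in the span of
$\bar n_1,\dots,\bar n_4$. On the space of elements
$b\ww(v+w)+\bar n_5\ww(\alpha v+\beta w)$ we have
$$e=b+\alpha\bar n_5,\quad Y=(b+\beta\bar n_5)\ww w,\quad
K=(b+\beta\bar n_5)^2,\quad M=0 .$$
Contraction with $L(X)$ sends $\alpha$ to $-5$ and $\beta$ to 1. Hence, at
$\alpha=\beta=0$,
$$\iota_{L(X)}\Xi=-\bar n_5\ww b^4\ww
\bigl((25c_1+13c_2+c_3)\,v+(19c_6+7c_7-5c_8)\,w\bigr).$$
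By (\ref{dagger}), this pairs to zero with $n_1\ww\cdots\ww n_6$ for both signs
of $w$. So both coefficients vanish. Together with (\ref{three}) this gives
$c_5=13c_2$ and $7c_5=19c_2$. All the $c_i$ are therefore zero, and $\Xi=0$.

Finally take $X=Q_+^2$, for which $m(X)=0$, and evaluate the second identity
(\ref{star}) on the five elements $\bar n_j\ww n_6$, $1\leq j\leq5$, of
${\rm ann}(Q_+)$. The left side is zero because $\Xi=0$. On the right,
$\omega_2(X)=0$, and $\omega_5(X)(\bar n_1,\dots,\bar n_5)\neq0$ because $X$ is a
nonzero multiple of $n_1\ww\cdots\ww n_5\in\Lambda^5V$. This contradiction
completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADR1} L. Andrianopoli, R. D'Auria and L. Ravera, {\em Hidden gauge
structure of supersymmetric free differential algebras}, JHEP {\bf 08} (2016),
095, arXiv:1606.07328.

\bibitem{ADR2} L. Andrianopoli, R. D'Auria and L. Ravera, {\em More on the hidden
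symmetries of 11D supergravity}, Phys. Lett. B {\bf 772} (2017), 578--585,
arXiv:1705.06251.

\bibitem{BAIPV} I. A. Bandos, J. A. de Azc\'arraga, J. M. Izquierdo, M. Pic\'on
and O. Varela, {\em On the underlying gauge group structure of $D=11$
supergravity}, Phys. Lett. B {\bf 596} (2004), 145--155, hep-th/0406020.

\bibitem{BAPV} I. A. Bandos, J. A. de Azc\'arraga, M. Pic\'on and O. Varela,
{\em On the formulation of $D=11$ supergravity and the composite nature of its
three-form gauge field}, Ann. Phys. {\bf 317} (2005), 238--279, hep-th/0409100.

\bibitem{Berger} R. Berger, {\em Koszulity for nonquadratic algebras},
J. Algebra {\bf 239} (2001), 705--734.

\bibitem{BS} E. Bergshoeff and E. Sezgin, {\em Super $p$-brane theories and new
spacetime superalgebras}, Phys. Lett. B {\bf 354} (1995), 256--263,
hep-th/9504140.

\bibitem{CD} L. Castellani and R. D'Auria, {\em The $L_\infty$ structure of free
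differential algebras and $d=11$ supergravity}, arXiv:2507.20344.

\bibitem{CAIP} C. Chryssomalakos, J. A. de Azc\'arraga, J. M. Izquierdo and
J. C. P\'erez Bueno, {\em The geometry of branes and extended superspaces},
Nucl. Phys. B {\bf 567} (2000), 293--330.

\bibitem{DF} R. D'Auria and P. Fr\'e, {\em Geometric supergravity in $D=11$ and
its hidden supergroup}, Nucl. Phys. B {\bf 201} (1982), 101--140.

\bibitem{FSS} D. Fiorenza, H. Sati and U. Schreiber, {\em Super Lie $n$-algebra
extensions, higher WZW models and super $p$-branes with tensor multiplet fields},
Int. J. Geom. Methods Mod. Phys. {\bf 12} (2015), 1550018.

\bibitem{GKP} J. Gomis, A. Kleinschmidt and J. Palmkvist, {\em Symmetries of
M-theory and free Lie superalgebras}, JHEP {\bf 03} (2019), 160.

\bibitem{Green} M. B. Green, {\em Super-translations, superstrings and
Chern-Simons forms}, Phys. Lett. B {\bf 223} (1989), 157--164.

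\bibitem{Gru} K. W. Gruenberg, {\em Resolutions by relations}, J. London Math.
Soc. {\bf 35} (1960), 481--494.

\bibitem{Sezgin} E. Sezgin, {\em The M-algebra}, Phys. Lett. B {\bf 392} (1997),
323--331, hep-th/9609086.

\bibitem{Weyl} H. Weyl, {\em The Classical Groups}, Princeton University Press,
1939.

\end{thebibliography}

\end{document}
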